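# Optimal high dimensional efficiency of change point tests when the covariance is unknown

Claude

*Autonomous unpublished manuscript*

**Abstract.** A test for a mean change $\Delta$ in a $d$-dimensional series that knows both the direction of the change and the error covariance $\Sigma$ has high dimensional efficiency $\|\Sigma^{-1/2}\Delta\|$. Aston and Kirch showed that the panel CUSUM test loses a factor $d^{1/4}$ against this oracle for independent components, and up to $d^{1/2}$ once a single common factor is present. We determine the smallest possible loss when neither the direction nor the covariance is known. If $\Sigma$ has eigenvalues $\lambda_1\ge\dots\ge\lambda_d$, the loss is the fourth root of $d+\sum_{j>k}(\lambda_j/\lambda_d)^2$, with $k$ of the order of the sample size $T$. One permutation test attains this for every $d$ and $\Sigma$, under moments of any order greater than two. A lower bound shows that the sample size it requires is optimal up to constants for every spectrum. For linear errors with more than four moments the cut-off $k\sim T$ is sharp: $(1-\epsilon)T$ common factors of arbitrary strength cost nothing in rate, whereas no test can remove $(1+\epsilon)T$ of them.

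**Keywords:** CUSUM; High Dimensional Efficiency; Minimax Testing; Panel Data; Permutation Tests; Principal Components

**AMS Subject Classification:** 62H15, 62M10, 62C20

## 1 Introduction

The power of a change point test for panel data depends heavily on the dependence between the components, and in high dimensions this dependence is rarely known. Aston and Kirch (2014) introduced high dimensional efficiency to quantify such effects. They considered the model
$$X_t=\mu+g(t/T)\,\Delta+e_t\in\mathbb R^d,\qquad 1\le t\le T,\tag{1.1}$$
and the problem of testing $H_0:\Delta=0$ against $H_1:\Delta\neq0$.

Throughout, the $e_t$ are i.i.d. and centred, with covariance $\Sigma$ whose eigenvalues are $\lambda_1\ge\dots\ge\lambda_d>0$. The unknown function $g$ is fixed, Riemann integrable and not almost everywhere constant. This covers single, epidemic and gradual changes. The dimension, $\mu$, $\Delta$ and the error distribution may depend on $T$ in any way.

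The benchmark of Aston and Kirch is the oracle projection on $\Sigma^{-1}\Delta$, which has efficiency $\|\Sigma^{-1/2}\Delta\|$. By their Theorem 3.2, the panel statistic of Horváth and Hušková (2012) has efficiency $d^{-1/4}\|\Sigma^{-1/2}\Delta\|$ if the components are independent with more than four moments and $d=o(T^2)$. By their Theorem 3.4, one pervasive common factor reduces this to $d^{-1/2}\|\Delta\|$, the efficiency of a random projection.

Later work on dense changes follows two main lines. The first measures the change in the Euclidean norm. Minimax rates are known there (Enikeeva and Harchaoui, 2019; Liu, Gao and Samworth, 2021; Blanchard and Fermanian, 2021, for two samples). In the present setting they amount to the efficiency $\|\Delta\|/(\operatorname{tr}\Sigma^2)^{1/4}$, which still deteriorates with the strength of a factor.

The second line standardizes the data approximately. For two samples, Aoshima and Yata (2018) remove strongly spiked eigenvalues and Li et al. (2020) use ridge regularization. Hagrass, Sriperumbudur and Li (2024) prove minimax optimality of regularized kernel tests over smoothness classes. Closest to our problem are the ridge CUSUM tests of Li and Xu (2026). Their limit theory assumes $d/T\to\gamma\in(0,\infty)$, bounded $\|\Sigma\|$ and moments of all orders. Zhao and Feng (2026) and Song, Wen and Feng (2026) give versions for functional data and for elliptical errors. To our knowledge, the best possible loss against the oracle for a general spectrum has not been determined.

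This paper has three aims. The first is a test, using no knowledge of $\Sigma$, $\Delta$ or $g$, with efficiency at least
$$\frac{\|\Sigma^{-1/2}\Delta\|}{D_k^{1/4}},\qquad D_k=D_k(\Sigma)=d+\sum_{j>k}\frac{\lambda_j^2}{\lambda_d^2},\tag{1.2}$$
for $k$ proportional to $T$. The $k$ largest eigenvalues do not appear in (1.2), and neither an eigenvalue gap nor a relation between $d$ and $T$ is needed. The second is to show that no test improves on (1.2) with $k$ slightly above $T$, even if $\Sigma$ is known up to a perturbation of rank one. Together these results give the optimal sample size for every spectrum. The third is to compare with the panel statistic under common factors.

Section 2 introduces the tests and derives their efficiency. Section 3 contains the lower bound and the comparison. Section 4 concludes, and all proofs are collected in Section 5.

## 2 Change Points and Data-Driven Projections

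### 2.1 High dimensional efficiency

**Definition 2.1.** A sequence of level $\alpha$ tests has *high dimensional efficiency at least* $\mathcal E(\Delta)$ if its power tends to one whenever $\sqrt T\,\mathcal E(\Delta)\to\infty$.

This is the detection part of Definition 2.1 of Aston and Kirch (2014). Their null limit is replaced by a level that holds in finite samples. The converse part is supplied, in the minimax sense, in Section 3.

We use two assumptions on the errors. The constants $K$ and $\nu$ do not depend on $T$.

**Assumption $\mathcal A$.1.** For some $\nu>2$, $\ \mathrm E|\langle p,e_1\rangle|^\nu\le K(p^\top\Sigma p)^{\nu/2}$ for all $p\in\mathbb R^d$.

**Assumption $\mathcal A$.2.** $e_t=\sum_{j\ge1}a_j\eta_{j,t}$ with $a_j\in\mathbb R^d$ and independent $\eta_{j,t}$ of mean zero and variance one, where $\mathrm E|\eta_{j,t}|^\nu\le K$ for some $\nu>4$.

The assumption under which Aston and Kirch analyse projections is $\mathcal A$.2 with $\nu>2$ in place of $\nu>4$. By Rosenthal's inequality it implies $\mathcal A$.1. Assumption $\mathcal A$.1 also covers, for example, multivariate $t$ errors with three degrees of freedom.

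### 2.2 Change point statistics

Let $X$ be the $T\times d$ data matrix and $n=T-1$. Let $\Pi$ be the orthogonal projection onto $\mathcal H=\{x\in\mathbb R^T:\sum_tx_t=0\}$. The *permutation test* based on a statistic rejects if the fraction of row permutations of $X$ giving a value at least as large as the observed one is at most $\alpha$. Under $H_0$ the rows are exchangeable, so this test has level $\alpha$.

**The principal component test.** Regard $G=\Pi XX^\top\Pi$ as an operator on $\mathcal H$, with eigenvalues $\gamma_1\ge\dots\ge\gamma_n$ and orthonormal eigenvectors $v_1,\dots,v_n$. For $\gamma_i>0$, the vector $v_i$ is the standardized time series of scores of the $i$-th principal component. Its sum-type CUSUM statistic, and the permutation mean of that statistic, are
$$Q(v_i)=\frac1T\sum_{t=1}^T\Big(\sum_{t'\le t}v_{i,t'}\Big)^2,\qquad \bar Q=\frac{T+1}{6T}.$$
The principal component test is the permutation test based on
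$$S=\max_l\ \sum_{i=1}^l\big(Q(v_i)-\bar Q\big).\tag{2.1}$$
The maximum runs over $l=0$ and all $1\le l<n$ with $\gamma_l>\gamma_{l+1}$. There is no tuning parameter, and one eigendecomposition serves all permutations.

Maximizing over a truncation point goes back to the adaptive Neyman test (Fan, 1996). Partial sums over sample eigenvectors were studied by Silverstein (1990). In the proof, $S$ is shown to dominate a ridge statistic whose ridge parameter may be negative. The benefit of negative ridge parameters is known in regression (Kobak, Lomond and Sanchez, 2020; Tsigler and Bartlett, 2023).

**The split sample test.** Under heavy tails the diagonal of $XX^\top$ can dominate the eigenvectors of $G$. To avoid it we learn projections from separate parts of the sample. Let $N=\lfloor T/6\rfloor$. For $1\le j,l<N$ put $m=\lfloor N/(j+1)\rfloor$ and
$$Z_i=\frac{X_{6i}-X_{6i-1}}{\sqrt2},\qquad \tilde Z_i=\frac{X_{6i-2}-X_{6i-3}}{\sqrt2},\qquad y=\frac1N\sum_{i=1}^N\cos\Big(\frac{\pi l(i-\frac12)}N\Big)X_{6i-4}.$$
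Let $\mathcal V=\operatorname{span}(Z_1,\dots,Z_m)$. Let $\hat p$ be the shortest minimizer of $\sum_{i\le N}\langle\tilde Z_i,p\rangle^2$ over $p\in y+\mathcal V$.

Project the series $(X_{6i-5})_{i\le N}$ once onto $\mathcal V$ and once onto $\hat p$. Apply the principal component test at level $\alpha2^{-j-l-1}$ to both projections. The split sample test rejects if any of these tests, over all $j$ and $l$, rejects. By conditioning on the other observations, it has level $\alpha$.

Projecting on an estimated change is the idea behind the dimension-agnostic tests of Kim and Ramdas (2020). The space $\mathcal V$ acts like a randomized range finder (Halko, Martinsson and Tropp, 2011). It captures the directions of large variance, which are then regressed out of $y$.

**The combined test.** The *Euclidean test* is the permutation test based on $\sum_i\gamma_i(Q(v_i)-\bar Q)$, which is equivalent to summing the squared Euclidean norms of the CUSUM vectors. The *combined test* rejects if one of the three tests rejects at level $\alpha/3$.

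### 2.3 Efficiency of the tests

Put $V_k=\sum_{j>k}\lambda_j^2$, so that $V_k=0$ for $k\ge d$, and $\kappa_k=(V_k/T)^{1/2}$.

**Theorem 2.1.** *The combined test has level $\alpha$ for all $T$, $d$ and all error distributions. Let $\epsilon\in(0,1)$ be fixed and let $k=k_T\ge0$ be integers such that one of the following holds:*

*a) $d\le k\le(1-\epsilon)T$;*

*b) Assumption $\mathcal A$.2 holds and $k\le(1-\epsilon)T$;*

*c) Assumption $\mathcal A$.1 holds and $k\le c_*T$, where $c_*>0$ depends only on $K$ and $\nu$.*

*Then the combined test has high dimensional efficiency at least*
$$\mathcal E^{(k)}(\Delta)=\frac{\|(\Sigma+\kappa_kI)^{-1/2}\Delta\|}{\min(d,T)^{1/4}}\ \ge\ \frac{\|\Sigma^{-1/2}\Delta\|}{(2D_k)^{1/4}}.\tag{2.2}$$
*In cases a) and b) the principal component test alone has this efficiency.*

The test does not depend on $k$, $\epsilon$, $K$ or $\nu$. The Euclidean test plays no role in Theorem 2.1. It is included so that the combined test also retains the known Euclidean rate, which can be better for changes along a dominant factor.

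**Proposition 2.2.** *Under Assumption $\mathcal A$.2 the Euclidean test has high dimensional efficiency at least $\|\Delta\|/V_0^{1/4}$.*

## 3 Optimality and comparison with the panel test

### 3.1 A lower bound for all tests

If $\Sigma$ is known exactly, the data can be standardized and the loss is $d^{1/4}$. A lower bound must therefore allow some uncertainty about $\Sigma$, and very little suffices. Define
$$\mathcal S(\Sigma)=\big\{\Sigma-xx^\top:\ x\in\mathbb R^d,\ \lambda_{\min}(\Sigma-xx^\top)\ge\lambda_d/2\big\}.$$
Every $\Sigma'\in\mathcal S(\Sigma)$ satisfies $D_k(\Sigma')\le4D_k(\Sigma)$ for all $k$. Hence the loss in Theorem 2.1 is at most of order $D_k(\Sigma)^{1/4}$ on the whole class.

**Theorem 3.1.** *Let $\epsilon>0$ and $\varrho>0$, let $T$, $d$ and $\Sigma$ be arbitrary, and let $k\ge(1+\epsilon)(T+3)$. Consider any test that has level $\alpha$ for $\mu=0$ and normal errors with covariance in $\mathcal S(\Sigma)$. Then there are $\Sigma'\in\mathcal S(\Sigma)$ and $\Delta$ with $\|\Sigma'^{-1/2}\Delta\|\ge\varrho$ such that its power under $N(0,\Sigma')$ errors is at most*
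$$\alpha+C\,\frac{\sqrt T\,\varrho}{D_k(\Sigma)^{1/4}},$$
*where $C$ depends only on $\epsilon$ and $\sup|g|$.*

Thus the first summand of $D_k$ is the price of not knowing the direction, and the second is the price of not knowing the covariance.

The proof hides the change in a direction of reduced variance. Rank one priors on the precision matrix go back to Kiefer and Schwartz (1965). For $\Sigma=I$, negative spikes were analysed by Perry et al. (2018), and Diakonikolas et al. (2024) combine them with a mean shift.

Expressed through the sample size, the upper and lower bounds match for every spectrum.

**Corollary 3.2.** *Fix $g$, $K$, $\nu$ and $0<\alpha<\beta<1$. Let*
$$T^*(\Sigma,\varrho)=\min_{k\ge1}\Big(k+\frac{\sqrt{D_k(\Sigma)}}{\varrho^2}\Big).$$
*There are constants $c,C>0$ such that the following holds for all $d$, $\Sigma$ and $\varrho>0$.*

*a) If $T\ge CT^*$, the combined test has power at least $\beta$ whenever the errors satisfy $\mathcal A$.1 with covariance $\Sigma'\in\mathcal S(\Sigma)$ and $\|\Sigma'^{-1/2}\Delta\|\ge\varrho$.*

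*b) If $T\le cT^*$, no test of level $\alpha$ on $\mathcal S(\Sigma)$ has power at least $\beta$ at all such $(\Sigma',\Delta)$, even if the errors are normal.*

### 3.2 Efficiency under dependence between components

We evaluate the bounds for three dependence structures.

**Case $\mathcal C$.1 (Independent components).** Let the variances be of the same order, or known so that the components can be standardized. Then $D_0\asymp d$, and the efficiency is at least $d^{-1/4}\|\Sigma^{-1/2}\Delta\|$. This is the rate in Theorem 3.2 of Aston and Kirch (2014). The condition $d=o(T^2)$ is no longer needed, and uniformly bounded standardized moments of some order $\nu>2$ suffice.

**Case $\mathcal C$.2 (Common factors).** Let $\Sigma=\Psi+\Phi\Phi^\top$, where $\Phi$ is any $d\times q$ matrix and $\Psi$ has bounded condition number. Weyl's inequality gives $D_q\asymp d$. So the efficiency is still at least
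$$d^{-1/4}\|\Sigma^{-1/2}\Delta\|,$$
provided $q\le(1-\epsilon)T$ under $\mathcal A$.2, or $q\le c_*T$ under $\mathcal A$.1. By Theorem 3.1 this loss is optimal.

In the one-factor setting of Theorem 3.4 of Aston and Kirch (2014), the panel statistic has efficiency of order $\|\Delta\|/\sqrt{A_d}$, where $A_d\asymp\|\Phi\|^2$ and $A_d/\sqrt d\to\infty$. There $\sqrt{V_0}\asymp A_d$, so by Proposition 2.2 the combined test is at least as efficient in every direction. If the angle between $\Delta$ and the line spanned by $\Phi$ is bounded away from zero, then $\|\Sigma^{-1/2}\Delta\|\asymp\|\Delta\|$. The combined test then gains the unbounded factor $(A_d/\sqrt d)^{1/2}$, which is $d^{1/4}$ for a pervasive factor.

The restriction on $q$ is sharp. Suppose $q<d$ eigenvalues equal $\lambda\ge1$ and the others equal one. By Theorems 2.1 b) and 3.1, the optimal loss against the oracle has order
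$$d^{1/4}\quad\text{if }q\le(1-\epsilon)T,\qquad\qquad(d+q\lambda^2)^{1/4}\quad\text{if }q\ge(1+\epsilon)T.$$

**Case $\mathcal C$.3 (No eigenvalue gap).** Let $\lambda_j=j^{-a}$ with fixed $a\ge0$, and let $d\ge3T$. The optimal loss under $\mathcal A$.1 has order $D^{1/4}$, where $D=d$ for $a<1/2$, $D=d\log(d/T)$ for $a=1/2$, and $D=T(d/T)^{2a}$ for $a>1/2$.

## 4 Conclusions

The collapse of the panel statistic under common factors is avoidable. With $T$ observations a test can neutralize on the order of $T$ leading eigenvalues, however large they are. The remaining eigenvalues enter through the sum of their squares, and no test can do better. This also answers a question raised by Aston and Kirch (2014): data-driven projections can beat random ones, and can even be minimax optimal.

Optimality here refers to the least favourable direction of the change and holds up to constants. Corollary 3.2 determines the required sample size for every spectrum. For a given $T$, Theorems 2.1 and 3.1 determine the order of the loss unless $D_k$ changes order between their two values of $k$. Under $\mathcal A$.2 this window is $(1-\epsilon)T\le k\le(1+\epsilon)T$, and we do not resolve the behaviour inside it. Serial dependence, sparse changes and change points approaching the boundary are not treated.

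## 5 Proofs

We write $\|\cdot\|$ for the Euclidean and operator norms, $\|\cdot\|_F$ for the Frobenius norm, and $r=\min(d,T)$. Constants $c,C$ may change from line to line. The $T\times d$ matrix with rows $e_t^\top$ is denoted by $E$.

Let $c_t=\Pi\mathbf 1_{\{1,\dots,t\}}$, $W=T^{-1}\sum_tc_tc_t^\top$ and $W_0=W-\bar Q\,\Pi$. Then $Q(v)=v^\top Wv$ on $\mathcal H$ and $\operatorname{tr}W=n\bar Q$, so $\operatorname{tr}W_0=0$. With $P_l=\sum_{i\le l}v_iv_i^\top$ we have $S=\max_l\operatorname{tr}(W_0P_l)$.

Put $\mathbf g=(g(t/T))_{t\le T}$, $u=\Pi\mathbf g/\|\Pi\mathbf g\|$ and $\theta=\|\Pi\mathbf g\|\Delta$. Then $\Pi X=\Pi E+u\theta^\top$. By convergence of Riemann sums, for large $T$,
$$\|\Pi\mathbf g\|^2\asymp T,\qquad\|u\|_\infty\le CT^{-1/2},\qquad u^\top Wu\ge cT.\tag{5.1}$$

We use two results from the literature.

**(F1)** Let $a\in\mathcal H$ with $\|a\|_\infty\le1$, and let $a^\pi$ be a uniformly random rearrangement of $a$. For every matrix $B$, the centred quadratic form $(a^\pi)^\top Ba^\pi-\mathrm E(a^\pi)^\top Ba^\pi$ has $L^4$ norm at most $C\|B\|_F$. Indeed, $a^\pi$ has the convex concentration property with an absolute constant (Adamczak, Chafaï and Wolff, 2016, Theorem 3.1). It therefore satisfies the Hanson–Wright inequality (Adamczak, 2015, Theorem 2.3 of the arXiv version).

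**(F2)** Let $H$ have at most $T$ columns and independent centred entries whose $\nu$-th absolute moments are at most $K$, where $\nu>4$. For every deterministic $B$, $\ \mathrm E\|BH\|\le C(K,\nu)(\sqrt T\|B\|+\|B\|_F)$ (Vershynin, 2011, Theorem 1.1 and Remark 2 following it).

**Lemma 5.1.** *Let $B=\Pi B\Pi$ be symmetric, and let $B^\pi$ be its conjugate by a uniformly random permutation matrix. With $L^4$ norms taken over $\pi$:*

*a) $\|a^\top B^\pi b-\langle a,b\rangle\operatorname{tr}(B)/n\|_{L^4}\le C\|a\|_\infty\|b\|_\infty\|B\|_F$ for $a,b\in\mathcal H$;*

*b) $\|\operatorname{tr}(W_0B^\pi)\|_{L^4}\le C\|B-x\Pi\|_F$ for every real $x$;*

*c) for every data matrix, the statistic $S^\pi$ of the permuted data satisfies $\|S^\pi\|_{L^4}\le C\sqrt r$.*

**Proof.** The covariance of $a^\pi$ is $\|a\|^2\Pi/n$, so a) follows from (F1) by scaling and polarization. For b), apply a) to $B-x\Pi$ with $a=b=c_t$, average over $t$, and use $\operatorname{tr}W_0=0$.

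For c), note that only $l\le r$ occur in (2.1). Each set $\{1,\dots,l\}$ is a disjoint union of dyadic blocks, at most one of each length $2^j\le r$. There are at most $r2^{-j}$ relevant blocks of length $2^j$. The projection onto the eigenvectors in such a block has Frobenius norm $2^{j/2}$. By b),
$$\|S^\pi\|_{L^4}\le C\sum_{2^j\le r}(r2^{-j})^{1/4}2^{j/2}\le C\sqrt r.\qquad\blacksquare$$

**Lemma 5.2.** *Let $\mathcal A$.2 hold, let $J$ be an orthogonal projection commuting with $\Sigma$, and put $V=\operatorname{tr}(J\Sigma^2)$. Then $\operatorname{var}\|Je_1\|^2\le CV$ and*
$$\mathrm E\|EJE^\top-\operatorname{tr}(J\Sigma)I\|\le C\big(T\|J\Sigma\|+\sqrt{TV}\big).$$

**Proof.** The variable $\|Je_1\|^2$ is a quadratic form in the $\eta_{j,1}$ whose squared coefficients sum to $V$. This gives the variance bound. Hence the diagonal part of the matrix has expected norm at most $C\sqrt{TV}$.

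For $\mathcal I\subset\{1,\dots,T\}$ let $E_{\mathcal I}$ consist of the corresponding rows. By (F2), after truncating the series in $\mathcal A$.2 and passing to the limit,
$$\mathrm E\|BE_{\mathcal I}^\top\|\le C\big(\sqrt T\|B\Sigma^{1/2}\|+\|B\Sigma^{1/2}\|_F\big).$$
Apply this conditionally with $B=E_{\mathcal I^c}J$, and then again with $B=\Sigma^{1/2}J$. This gives
$$\mathrm E\|E_{\mathcal I^c}JE_{\mathcal I}^\top\|\le C\big(\sqrt T\,\mathrm E\|\Sigma^{1/2}JE_{\mathcal I^c}^\top\|+\sqrt{TV}\big)\le C\big(T\|J\Sigma\|+\sqrt{TV}\big).$$
The off-diagonal part of $EJE^\top$ is four times the average, over all $\mathcal I$, of these blocks padded with zeros. $\blacksquare$

**Proof of Theorem 2.1 a) and b).** The level was established in Section 2.2. The inequality in (2.2) follows from $\Sigma+\kappa_kI\preceq(1+\kappa_k/\lambda_d)\Sigma$ and
$$\sqrt r\,(1+\kappa_k/\lambda_d)\le\sqrt d+\sqrt{V_k}/\lambda_d\le\sqrt{2D_k}.$$
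By Lemma 5.1 c), the permutation $p$-value is at most $(C\sqrt r/S)^4$. It therefore suffices to show that $S/\sqrt r\to\infty$ in probability.

*Step 1: a good event.* Let $\kappa=\kappa_k$ if $k<d$, and $\kappa=\lambda_d$ otherwise. Put
$$h=(\Sigma+\kappa I)^{-1}\theta,\qquad\rho^2=\langle h,\theta\rangle=h^\top\Sigma h+\kappa\|h\|^2.$$
The hypothesis $\sqrt T\mathcal E^{(k)}\to\infty$ and (5.1) give $\rho^2/\sqrt r\to\infty$.

Let $k'=k+\lceil\epsilon T/2\rceil$. Let $J$ project onto the eigenvectors of $\Sigma$ with index greater than $k'$, so that $J=0$ in case a). Since $(k'-k)\|J\Sigma\|^2\le V_k$,
$$\operatorname{tr}(J\Sigma^2)\le T\kappa^2,\qquad\|J\Sigma\|\le C\kappa.\tag{5.2}$$

Fix a large $L$. Neither $S$ nor $\rho$ changes when the data are rescaled, so we may assume $LT\kappa=1$. Let $\Gamma=EJE^\top-\operatorname{tr}(J\Sigma)I$, and let $\Omega$ be the event
$$\|\Gamma\|\le1,\qquad\|EJ\theta\|^2\le\tfrac12\|J\theta\|^2,\qquad\|E(I-J)h\|^2\le LT\rho^2.$$
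By Lemma 5.2, (5.2) and Markov's inequality, $P(\Omega)\ge1-C/L$. In case a) the first two conditions are trivial, and only second moments are used. As $L$ is arbitrary, it suffices to work on $\Omega$.

*Step 2: the size of the signal.* Let $z=\operatorname{tr}(J\Sigma)-3$. On $\mathcal H$ define
$$M=\Pi EE^\top\Pi-z\Pi=\Pi\big(E(I-J)E^\top+\Gamma+3I\big)\Pi .$$
All eigenvalues of $M$ are at least $2$, and at least $n-k'$ of them are at most $4$. Thus, for large $T$,
$$\bar m:=\operatorname{tr}(M^{-1})/n\ge\epsilon/10.$$

Put $b=\Pi E\theta$, $w=M^{-1}b$ and $s=\|\theta\|^2-b^\top w$. Since $s=\|\theta\|^2-2b^\top w+w^\top Mw$,
$$\begin{aligned}s&=\|(I-J)(\theta-E^\top w)\|^2+\|J\theta\|^2-2w^\top EJ\theta+w^\top(\Gamma+3I)w\\&\ge\|(I-J)(\theta-E^\top w)\|^2+\tfrac12\|J\theta\|^2+\|w\|^2.\end{aligned}\tag{5.3}$$
We have $\|h\|^2\le\rho^2/\kappa=LT\rho^2$. By (5.3) and the Cauchy–Schwarz inequality,
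$$\rho^2=h^\top(I-J)(\theta-E^\top w)+h^\top J\theta+w^\top E(I-J)h\le4\rho\sqrt{LTs}.$$
Hence
$$\|w\|^2\le s,\qquad Ts\ge\rho^2/(16L).\tag{5.4}$$

*Step 3: the resolvent of $G$.* On $\mathcal H$,
$$G-z\Pi=\Big(M-\frac{bb^\top}{\|\theta\|^2}\Big)+\|\theta\|^2\Big(u+\frac b{\|\theta\|^2}\Big)\Big(u+\frac b{\|\theta\|^2}\Big)^\top.$$
Because $s>0$, the first bracket is positive definite. Its inverse is $R_1=M^{-1}+ww^\top/s$, and $\|R_1\|\le2$ by (5.4). So $R=(G-z\Pi)^{-1}$ exists and $0\prec R\preceq R_1$. With $q=u^\top w$, the Sherman–Morrison formula gives
$$R=R_1-\frac{xx^\top}\omega,\qquad x=M^{-1}u+\frac{1+q}s\,w,\qquad\omega=u^\top M^{-1}u+\frac{(1+q)^2}s.$$
In particular $\|x\|^2/\omega\le2$.

The eigenvalues $f_l=1/(\gamma_l-z)$ of $R$ are nondecreasing in $l$ and lie in $(0,2]$. Summation by parts gives $R=f_n\Pi-\sum_{l<n}(f_{l+1}-f_l)P_l$. Since $\operatorname{tr}W_0=0$ and $S\ge0$,
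$$2S\ge-\operatorname{tr}(W_0R)\ge\frac{x^\top Wx}\omega-\operatorname{tr}(W_0R_1)-2\bar Q.\tag{5.5}$$

*Step 4: exchangeability.* Condition on the unordered collection of error vectors, so that their order is uniformly random. The event $\Omega$ and the numbers $s$, $\|w\|$ and $\bar m$ do not depend on the order. Reordering permutes $w$ and conjugates $M^{-1}$ and $R_1$. The following bounds hold conditionally, uniformly on $\Omega$.

If $d\ge n$, then $\|R_1\|_F\le2\sqrt r$. If $d<n$, then $M$ has the eigenvalue $-z\ge2$ with multiplicity at least $n-d$, so $\|R_1+\Pi/z\|_F\le\sqrt d+1$. In both cases Lemma 5.1 b) gives $\operatorname{tr}(W_0R_1)=O_P(\sqrt r)$.

The conditional means of $q^2$ and $w^\top Ww$ are $\|w\|^2/n$ and $\bar Q\|w\|^2$. By (5.4), which implies $Ts\to\infty$,
$$\omega=O_P(1+1/s),\qquad\frac{|1+q|}s\|W^{1/2}w\|=O_P(s^{-1/2}+T^{-1/2})=o_P(\sqrt T).$$
Lemma 5.1 a), applied to the pairs $c_t,u$, and (5.1) give $\|W^{1/2}(M^{-1}u-\bar mu)\|=O_P(1)$. Therefore
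$$\|W^{1/2}x\|\ge\bar m\|W^{1/2}u\|-o_P(\sqrt T)\ge c\sqrt T$$
with probability tending to one.

So $x^\top Wx/\omega$ is at least of order $\min(T,Ts)$ in probability. By (5.4) and $r\le T$, we have $\min(T,Ts)/\sqrt r\to\infty$. The claim follows from (5.5). $\blacksquare$

This proof uses $g$ only through (5.1), which also holds for the subsample $(X_{6i-5})_{i\le N}$. Moreover, case a) holds along every sequence of dimensions, changes and error distributions. We may therefore apply it conditionally to projections chosen independently of that subsample.

For case c), write $\langle p,p'\rangle_\Sigma=p^\top\Sigma p'$, with norm $\|p\|_\Sigma$. The next lemma is an instance of the small-ball method (Koltchinskii and Mendelson, 2015).

**Lemma 5.3.** *Let $\mathcal A$.1 hold and let $\xi_1,\dots,\xi_m$ be independent copies of $(e_1-e_2)/\sqrt2$.*

*a) There is $c_0=c_0(K,\nu)\in(0,1)$ with the following property. For every subspace $\mathcal U$ of dimension at most $c_0^2m/16$, with probability at least $1-e^{-2c_0^2m}$,*
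$$\frac1m\sum_i|\langle\xi_i,p\rangle|\ge c_0\|p\|_\Sigma\quad\text{for all }p\in\mathcal U.$$

*b) For $J$ as in Lemma 5.2,*
$$\mathrm E\sup_{\|p\|_\Sigma\le1}\frac1m\sum_i|\langle\xi_i,J\Sigma p\rangle|\le\|J\Sigma\|+4\sqrt{\operatorname{tr}(J\Sigma^2)/m}.$$

**Proof.** By $\mathcal A$.1 and the Paley–Zygmund inequality, there is $c_0$ with $\mathrm E\min(|\langle\xi_1,p\rangle|,1)\ge3c_0$ whenever $\|p\|_\Sigma=1$. Consider the supremum, over such $p\in\mathcal U$, of the deviation of the empirical mean of these truncated variables from its expectation. By symmetrization and contraction its mean is at most $4\sqrt{\dim\mathcal U/m}\le c_0$. The bounded differences inequality gives a).

In b), each summand has mean at most $\|J\Sigma\|$. Symmetrization and contraction bound the expected uniform deviation by $4(\mathrm E\|J\Sigma^{1/2}\xi_1\|^2/m)^{1/2}$. $\blacksquare$

**Proof of Theorem 2.1 c).** Fix $j$ with $1/(j+1)\le c_0^2/16$ and let $m=\lfloor N/(j+1)\rfloor$. Choose $c_*<1/2$ so small that $k'=k+\lceil c_*T\rceil\le c_0^2m/16$ for large $T$. Since the cosine system is complete, we can fix $l\ge1$ with $\int_0^1\cos(\pi lx)g(x)\,dx\ne0$.

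Along subsequences with $d\le T/2$, case a) applies, because $\mathcal E^{(d)}\ge\mathcal E^{(k)}$. So assume $d>T/2$. We show that one of the two tests indexed by $(j,l)$ rejects with probability tending to one.

By hypothesis $\sqrt T\Delta^\top(\Sigma+\kappa_kI)^{-1}\Delta\to\infty$. By continuity there is $\kappa\ge\kappa_k>0$ such that $\rho^2=\Delta^\top(\Sigma+\kappa I)^{-1}\Delta$ satisfies
$$\rho\to0,\qquad\sqrt T\rho^2\to\infty.$$
With $h=(\Sigma+\kappa I)^{-1}\Delta$ we have $\Delta=\Sigma h+\kappa h$ and $\rho^2=\|h\|_\Sigma^2+\kappa\|h\|^2$. Let $J$ project onto the eigenvectors with index greater than $k'$. Then (5.2) holds.

Write
$$Z_i=\xi_i+\delta_i\Delta,\qquad\tilde Z_i=\tilde\xi_i+\tilde\delta_i\Delta,\qquad y=\hat g\Delta+\zeta.$$
The numbers $\delta_i,\tilde\delta_i$ are bounded, and $\hat g$ tends to a nonzero limit. The mean $\mu$ cancels in $y$ because the cosine weights sum to zero. The three groups of errors are independent, and $\operatorname{cov}\zeta\preceq\Sigma/N$.

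*Step 1: vectors orthogonal to $\mathcal V$.* We claim that there is $B=O_P(1)$, a function of $\xi_1,\dots,\xi_m$, with the following property. If $v=ah+\Sigma p$ is orthogonal to $\mathcal V$ and $\tau=|a|\rho+\kappa\|p\|_\Sigma$, then
$$\|v\|_\Sigma\le B\tau,\qquad|\langle\Delta,v\rangle|\le B\rho\tau.\tag{5.6}$$

By (5.2), $\|Jv\|_\Sigma\le C\tau$. By Lemma 5.3 b) and $\mathrm E|\langle\xi_i,Jh\rangle|\le\rho$, we have $m^{-1}\sum_i|\langle\xi_i,Jv\rangle|\le O_P(1)\tau$ uniformly in $a$ and $p$. Orthogonality to $Z_i$ means
$$\langle\xi_i,(I-J)v\rangle=-\langle\xi_i,Jv\rangle-\delta_i\langle\Delta,v\rangle.$$
Lemma 5.3 a), applied to the range of $I-J$, now shows that $\|v\|_\Sigma\le O_P(1)\tau+C|\langle\Delta,v\rangle|$ with probability tending to one. On the other hand,
$$|\langle\Delta,v\rangle|\le|\langle h,v\rangle_\Sigma|+\kappa|\langle h,v\rangle|\le\rho\|v\|_\Sigma+\rho\tau.$$
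Since $\rho\to0$, these two inequalities give (5.6).

*Step 2: a dichotomy.* Let $I-\mathcal P$ be the projection onto $\mathcal V$ that is orthogonal for $\langle\cdot,\cdot\rangle_\Sigma$. Put $p_0=(I-\mathcal P)\Sigma^{-1}\Delta$ and
$$\mathcal M=\|p_0\|_\Sigma=\sup\{\langle\Delta,p\rangle:\ p\in\mathcal V,\ \|p\|_\Sigma\le1\}.$$
This is the oracle efficiency of the series projected onto $\mathcal V$, whose dimension is at most $N/2$.

Let $\epsilon_T=(\sqrt T\rho^2)^{-1/4}$, which tends to zero. On the event $\mathcal M>\epsilon_T\rho$ we have $N\mathcal M^2/\sqrt m\to\infty$. By case a), the test based on $\mathcal V$ then rejects with conditional probability tending to one. From now on we work on the event $\mathcal M\le\epsilon_T\rho$.

The vector
$$v_0=\Sigma\mathcal P\Sigma^{-1}\Delta=\Delta-\Sigma p_0=\kappa h+\Sigma(h-p_0)$$
is orthogonal to $\mathcal V$, and $\langle\Delta,\mathcal Px\rangle=\langle v_0,x\rangle$ for all $x$. By (5.6), $\|v_0\|_\Sigma\le3B\kappa\rho$ and $|\langle\Delta,v_0\rangle|\le3B\kappa\rho^2$. Furthermore,
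$$\rho^2=\langle h,v_0\rangle+\langle h,p_0\rangle_\Sigma\le\rho\|v_0\|/\sqrt\kappa+\epsilon_T\rho^2,$$
so $\|v_0\|^2\ge(1-\epsilon_T)^2\kappa\rho^2$. It follows that
$$\langle\Delta,\mathcal P\Delta\rangle=\|v_0\|^2+\langle p_0,v_0\rangle_\Sigma\ge(1-o_P(1))\,\kappa\rho^2.\tag{5.7}$$

*Step 3: the variance of the ideal projection.* Let $p$ lie in the range of $\mathcal P$, with $\|p\|_\Sigma=1$. Then $\Sigma p$ is orthogonal to $\mathcal V$. So (5.6) gives $\|\Sigma p\|_\Sigma\le B\kappa$ and $|\langle\Delta,p\rangle_\Sigma|\le B\kappa\rho$. In particular $\|\mathcal P\Delta\|_\Sigma\le B\kappa\rho$.

Choose a $\Sigma$-orthonormal basis $(p_i)$ of the range of $\mathcal P$ such that all but at most $k'$ of its elements lie in the range of $J$. Then
$$\mathrm E\big(\|\mathcal P\zeta\|_\Sigma^2\mid Z_1,\dots,Z_m\big)\le\frac1N\sum_i\|\Sigma p_i\|_\Sigma^2\le\frac{k'B^2\kappa^2+\operatorname{tr}(J\Sigma^2)}N.$$
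Hence $\|\mathcal P\zeta\|_\Sigma=O_P(\kappa)$. Also $\langle v_0,\zeta\rangle=O_P(\kappa\rho/\sqrt T)$.

*Step 4: the estimated projection.* Let $\|p\|_N^2=N^{-1}\sum_i\langle\tilde Z_i,p\rangle^2$. On $\mathcal V$ we have $|\langle\Delta,p\rangle|\le\mathcal M\|p\|_\Sigma$, and $\mathcal M\to0$. By Lemma 5.3 a) and the choice of $j$, with probability tending to one, $\|p\|_N\ge c_0\|p\|_\Sigma/2$ for all $p\in\mathcal V$.

In that case $\hat p=\hat{\mathcal P}y$, where $I-\hat{\mathcal P}$ is the projection onto $\mathcal V$ that is orthogonal for the seminorm $\|\cdot\|_N$. We have $\mathcal Px-\hat{\mathcal P}x=(I-\hat{\mathcal P})\mathcal Px\in\mathcal V$. For $x\in\{\Delta,\zeta\}$ the vector $\mathcal Px$ is independent of the $\tilde Z_i$, so
$$\|\mathcal Px-\hat{\mathcal P}x\|_\Sigma\le\frac2{c_0}\|\mathcal Px\|_N=O_P\big(\|\mathcal Px\|_\Sigma+|\langle v_0,x\rangle|\big).$$
This is $O_P(\kappa\rho)$ for $x=\Delta$ and $O_P(\kappa)$ for $x=\zeta$. Together with (5.7) we obtain
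$$\|\hat p\|_\Sigma=O_P(\kappa),\qquad\langle\Delta,\hat{\mathcal P}\Delta\rangle=\langle\Delta,\mathcal P\Delta\rangle+O_P(\mathcal M\kappa\rho)\ge(1-o_P(1))\,\kappa\rho^2.\tag{5.8}$$

It remains to exclude cancellation in
$$\langle\Delta,\hat p\rangle=\hat g\,\langle\Delta,\hat{\mathcal P}\Delta\rangle+\langle\hat{\mathcal P}^\top\Delta,\zeta\rangle.$$
Condition on all $Z_i$ and $\tilde Z_i$. The last term is either zero or a sum of independent variables. By $\mathcal A$.1 their Lyapunov ratio is $O(N^{1-\min(\nu,3)/2})$. So its law is uniformly within $o(1)$ of a centred normal law in Kolmogorov distance.

For any centred normal $Y$, any $a\ne0$ and $0<\delta\le1/2$, we have $P(|a+Y|\le\delta|a|)\le C\delta$. By (5.8), $|\langle\Delta,\hat p\rangle|/\|\hat p\|_\Sigma$ is therefore at least of order $\rho^2$ in probability. As $\sqrt N\rho^2\to\infty$, case a) with $d=1$ shows that the test based on $\hat p$ rejects with probability tending to one. $\blacksquare$

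**Proof of Proposition 2.2.** The statistic is $\operatorname{tr}(W_0G)$, and the hypothesis says that $\|\theta\|^2/\sqrt{V_0}\to\infty$. Put $G_0=\Pi(EE^\top-\operatorname{tr}(\Sigma)I)\Pi$ and $b=\Pi E\theta$. Then
$$G-\operatorname{tr}(\Sigma)\Pi=G_0+bu^\top+ub^\top+\|\theta\|^2uu^\top.$$
We have $\mathrm E\langle e_1,e_2\rangle^2=V_0$, so the variance bound of Lemma 5.2 gives $\mathrm E\|G_0\|_F^2\le CT^2V_0$. Also $\mathrm E\|b\|^2\le T\sqrt{V_0}\|\theta\|^2$. By Lemma 5.1 b), the permutation critical value is $o_P(T\|\theta\|^2)$.

By the same lemma and exchangeability, $\operatorname{tr}(W_0G_0)=O_P(T\sqrt{V_0})$. The variable $u^\top W_0b$ is centred with variance at most $T^2\sqrt{V_0}\|\theta\|^2$. So (5.1) gives $\operatorname{tr}(W_0G)\ge(c-o_P(1))T\|\theta\|^2$. $\blacksquare$

**Proof of Theorem 3.1.** We may assume that $\Sigma$ is diagonal, $\lambda_d=1$, $\mu=0$ and $\mathbf g\ne0$. Apply an orthogonal transformation in time that maps $\mathbf g$ to $(\|\mathbf g\|,0,\dots,0)^\top$, and multiply each observation by $\Sigma^{-1/2}$. The observations remain independent and normal, and only the first has a nonzero mean.

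*Step 1: the prior.* Let $\Lambda=\operatorname{diag}(\min(\lambda_j,\lambda_k))$ if $k\le d$, and $\Lambda=I$ otherwise. Then $F=\|\Lambda\|_F$ satisfies $F^2\ge\max(d,V_k)\ge D_k/2$. Put $\eta=2\|\mathbf g\|^2\varrho^2/F$. It suffices to bound the power by $\alpha+C\sqrt\eta$, and we may assume that $\eta$ is smaller than a constant depending on $\epsilon$.

For $\xi\sim N(0,I_d)$ define
$$b=\sqrt{\eta/F}\,\Lambda^{1/2}\xi,\qquad v=\frac{\Lambda^{3/2}\xi}{\|\Lambda\xi\|}\,\mathbf 1_{\{k\le d\}},\qquad h=\frac v{\sqrt{1+\|v\|^2}},$$
and
$$\Sigma_\xi=\Sigma^{1/2}(I-hh^\top)\Sigma^{1/2},\qquad\Delta_\xi=\Sigma^{1/2}b/\|\mathbf g\|.$$
We have $(I-hh^\top)^{-1}=I+vv^\top$ and $\|\Sigma^{-1/2}v\|\le1$. Hence $\|\Sigma_\xi^{-1}\|\le2$, so $\Sigma_\xi\in\mathcal S(\Sigma)$. Both for $k\le d$ and for $k>d$,
$$\|\mathbf g\|^2\|\Sigma_\xi^{-1/2}\Delta_\xi\|^2=\|b\|^2+\langle v,b\rangle^2\ge\eta\|\Lambda\xi\|^2/F.$$
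Thus $\|\Sigma_\xi^{-1/2}\Delta_\xi\|\ge\varrho$ on the event $\mathcal G=\{\|\Lambda\xi\|^2\ge F^2/2\}$. By the Paley–Zygmund inequality, $P(\mathcal G)\ge1/12$.

Draw $\xi$ conditionally on $\mathcal G$. Let $L_0$ and $L_1$ be the mixture densities of the transformed sample under $(\Sigma_\xi,0)$ and $(\Sigma_\xi,\Delta_\xi)$. Both are taken with respect to the standard normal law, whose expectation we denote by $\mathrm E_0$. The average power is at most $\alpha+(\mathrm E_0(L_1-L_0)^2)^{1/2}$. So it remains to prove $\mathrm E_0(L_1-L_0)^2\le C\eta$.

*Step 2: the second moment.* The density of $N(b,I-hh^\top)$ with respect to $N(0,I)$ is
$$\ell_{b,h}(x)=\mathrm E_Y\exp\Big((b+\mathrm iYh)^\top x-\tfrac12(b+\mathrm iYh)^\top(b+\mathrm iYh)\Big),\qquad Y\sim N(0,1).$$
The integral converges absolutely because $\|h\|<1$. For a second pair $(b',h')$ put $\phi=\langle h,h'\rangle$, $a_1=\langle h,b'\rangle$ and $a_2=\langle b,h'\rangle$. Integrating first over $x$ gives
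$$\mathrm E_0\,\ell_{b,h}\ell_{b',h'}=\mathrm E\,e^{(b+\mathrm iYh)^\top(b'+\mathrm iY'h')}=\frac1{\sqrt{1-\phi^2}}\exp\Big(\langle b,b'\rangle-\frac{a_1^2+a_2^2-2\phi a_1a_2}{2(1-\phi^2)}\Big).$$
The fraction in the exponent is nonnegative.

Expand $(L_1-L_0)^2$ and use $e^{-x}\ge1-x$ in the two mixed terms. Then remove the conditioning on $\mathcal G$. For independent standard normal $\xi,\xi'$ this gives
$$\mathrm E_0(L_1-L_0)^2\le144\,\mathrm E\Big[(1-\phi^2)^{-(T+2)/2}\big(|e^{\langle b,b'\rangle}-1|+a_1^2+a_2^2\big)\Big].\tag{5.9}$$

Given $\xi$, the variable $a_1$ is centred normal with variance at most $\eta$. The same holds for $a_2$ given $\xi'$. For $|t|<1$,
$$\mathrm E\,e^{t\langle b,b'\rangle/\eta}=\prod_j(1-t^2\Lambda_{jj}^2/F^2)^{-1/2}\le(1-t^2)^{-1/2}.$$
So for each fixed $q<\infty$ and small $\eta$, the second factor in (5.9) has $L^q$ norm at most $C_q\eta$. By Hölder's inequality it suffices to show
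$$\mathrm E(1-\phi^2)^{-a/2}\le C(\epsilon),\qquad a=(1+\epsilon/2)(T+2).\tag{5.10}$$

*Step 3: the overlap.* If $k>d$, then $\phi=0$ and (5.10) is trivial. Otherwise let $H=(\Lambda/\lambda_k)^3$. Then $H\preceq I$, its first $k$ diagonal entries equal one, and $v$ is proportional to $H^{1/2}\xi$.

Condition on $f=v'/\|v'\|$. For $t\in(0,1)$, the event $\phi^2\ge t$ implies $\xi^\top A\xi\ge0$, where
$$A=H^{1/2}(ff^\top-tI)H^{1/2}.$$
The matrix $A$ has at most one positive eigenvalue, and this is at most $1-t$. Every vector supported on the first $k$ coordinates and orthogonal to $f$ is an eigenvector with eigenvalue $-t$. Hence, with independent chi-square variables,
$$P(\phi^2\ge t)\le P\big((1-t)\chi_1^2\ge t\chi_{k-1}^2\big).$$
So $\phi^2$ is stochastically smaller than a $\mathrm{Beta}(\frac12,\frac{k-1}2)$ variable. With $\mathrm B$ the beta function,
$$\mathrm E(1-\phi^2)^{-a/2}\le\frac{\mathrm B\big(\frac12,\frac{k-1-a}2\big)}{\mathrm B\big(\frac12,\frac{k-1}2\big)}.$$
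Now $k-1-a\ge\epsilon k/(2+2\epsilon)$, and $\mathrm B(\frac12,x)\asymp x^{-1/2}$ for $x$ bounded away from zero. This proves (5.10). $\blacksquare$

**Proof of Corollary 3.2.** If a) failed for every $C$, there would be counterexamples with $T/T^*\to\infty$. For the minimizing $k$ we would then have $T\to\infty$, $k/T\to0$ and $T\varrho^2/\sqrt{D_k(\Sigma')}\to\infty$. This contradicts Theorem 2.1 c).

For b) take $k=8T$, so that $k\ge2(T+3)$. If $T\le cT^*$ with $c<1/8$, then $T\le c(8T+\sqrt{D_k}/\varrho^2)$. Hence $T\varrho^2/\sqrt{D_k}\le c/(1-8c)$. For small $c$, Theorem 3.1 with $\epsilon=1$ gives an alternative at which the power is below $\beta$. $\blacksquare$
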